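\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbf R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\pp}{{}^{\mathbf p}}
\newcommand{\Om}{\Omega_{\R}}
\newcommand{\sit}{\widetilde{\sigma}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\MHM}{\mathrm{MHM}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\End}{End}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\medskip\noindent}

\begin{document}
\title{Cobordism classes of Hodge modules via projective lines}
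\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez de Bobadilla, Pallar\'es and Saito attached to each mixed Hodge module a cobordism class of real self-dual complexes. They proved that this class commutes with proper direct images, and deduced an extension of a conjecture of Brasselet, Sch\"urmann and Yokura on $L$-classes. We give a simpler proof of these results. One explicit subvariety of $X\times(\PP^1)^n$ reduces every proper morphism with source $X$, projective or not, to closed embeddings and projections $Y\times\PP^1\to Y$. The direct image under such a projection has at most three cohomology modules, and the two outer ones cancel. The argument needs no Lefschetz decomposition and no induction on dimension.
\end{abstract}
\maketitle

\sect{Introduction}%
The Hirzebruch class of a compact complex manifold depends on a parameter $y$, and becomes the $L$-class at $y=1$, see \cite{Hi}. For a singular variety $X$ this suggests two candidates for an $L$-class. One is the Goresky--MacPherson class \cite{GM}, which comes from the self-duality of the intersection complex. The other is the value $T_{1*}(X)$ at $[X]:=[\id_X]$ of the motivic transformation $T_{1*}$ of Brasselet, Sch\"urmann and Yokura \cite{BSY}, defined on the Grothendieck group of varieties over $X$.

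The two can be compared in the cobordism group $\Om(X)$ of real self-dual constructible complexes (see 1.1). For compact $X$ there is a factorization
\begin{equation}\tag{1}
T_{1*}:\ K_0(\Var/X)\xrightarrow{\ sd_{\R}\ }\Om(X)\xrightarrow{\ L_*\ }H_{2\bullet}(X,\Q),
\end{equation}
see \cite{CS}, \cite[\S4]{BSY}, and \cite[\S3.3]{AMS} for the normalization of $L_*$. The homomorphism $sd_{\R}$ exists for any $X$. It is determined by
\begin{equation}\tag{2}
sd_{\R}([g:Z\to X])=g_*[\IC_Z\R]_{\Omega}
\end{equation}
for $Z$ smooth connected and $g$ proper. Here $[\IC_Z\R]_{\Omega}$ is the class of the intersection complex of an irreducible variety $Z$ with its canonical pairing. For compact $Z$, its image under $L_*$ is the Goresky--MacPherson class. The latter is defined by signatures, so it is the same for real and rational coefficients.

Assume now that $X\setminus\Sigma$ is a $\Q$-homology manifold for some finite set $\Sigma$. One then says that the singularities of $X$ are {\it $\Q$-homologically isolated.} Let $X_i$ be the irreducible components of $X$. For $x\in\Sigma$, the vector spaces
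$$H^j_x:=\bigoplus_{X_i\ni x}\Hc^j\bigl(\IC_{X_i}\Q[-d_{X_i}]\bigr)_x$$
carry mixed Hodge structures, and following \cite{FPS} we put
$$\sit_x:=\sum_{j,k,p}(-1)^{j+p}\dim\Gr_F^p\Gr^W_{2k}(H^j_x)_{\C}\,-\,1.$$
The purpose of this note is to give a simpler proof of the three theorems of \cite{FPS}, whose numbering we keep. We state the first as a formula, which is implicit there.

\head{Theorem 1.} {\it For a variety $X$ with $\Q$-homologically isolated singularities,
\begin{equation}\tag{3}
sd_{\R}([X])=\sum_i\,[\IC_{X_i}\R]_{\Omega}-\sum_{x\in\Sigma}\sit_x\,[\R_x]_{\Omega}\quad\text{in }\,\Om(X),
\end{equation}
where $\R_x=\IC_{\{x\}}\R$. In particular, $sd_{\R}([X])=\sum_i[\IC_{X_i}\R]_{\Omega}$ when all the $\sit_x$ vanish.}

\head{Theorem 2.} {\it Suppose in addition that $X$ is compact and connected. Then $T_{1*}(X)=\sum_iL_*([\IC_{X_i}\R]_{\Omega})$ in $H_{2\bullet}(X,\Q)$ if and only if $\sum_{x\in\Sigma}\sit_x=0$.}

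\medskip
The case $\Sigma=\emptyset$ was conjectured in \cite{BSY}. For projective $X$ it was first proved by Fern\'andez de Bobadilla and Pallar\'es \cite{FP} by means of cubical hyperresolutions and the decomposition theorem; their paper also lists the special cases known before. The general case was obtained in \cite{FPS} from the next three statements, in which $A$ is any subfield of $\R$.

\head{Proposition 1.} {\it Let $\M$ be a pure $A$-Hodge module with underlying real perverse sheaf $K$. If $S$ and $S'$ are the pairings on $K$ given by two polarizations of $\M$, then $(K,S)$ and $(K,S')$ are isometric.}

\head{Theorem 3.} {\it For every variety $X$ there is a unique homomorphism
$$\Pol:K_0\bigl(\MHM(X,A)\bigr)\to\Om(X)$$
such that, for $\M$ pure of weight $w$ and $K,S$ as in Proposition~$1$,
\begin{equation}\tag{4}
\Pol[\M]=[K,\ep_wS],\qquad\ep_w:=(-1)^{w(w+1)/2}.
\end{equation}
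For every proper morphism $f:X\to Y$ it satisfies}
\begin{equation}\tag{5}
\Pol\circ f_*=f_*\circ\Pol.
\end{equation}

\head{Corollary 1.} {\it We have $sd_{\R}=\Pol\circ\Hdg$, where $\Hdg$ sends $[g:Z\to X]$ to $[g_!A_{h,Z}]\in K_0(\MHM(X,A))$, see $1.3$.}

\medskip
The central point is (5). It is also an input to later work: the results of Aligholi, Maxim and Sch\"urmann \cite{AMS} rest on it, and so does Tan's recent preprint \cite{Ta} on the Hirzebruch classes and $L$-classes of arbitrary mixed Hodge modules.

The proof of (5) in \cite[2.2]{FPS} has two stages. For projective $f$ it is modelled on the Hodge index theorem. Each $H^jf_*\M$ is decomposed into primitive parts, the signed Hodge--Riemann relations are applied in every degree, and the resulting double sum is evaluated. A general proper $f$ is then treated by Chow's lemma and induction on dimension, after lifting $\M$ to a modification. We replace both stages by the following elementary fact.

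\head{Proposition 2.} {\it For every variety $X$ there are an integer $n$ and a closed subvariety $X'\subset X\times(\PP^1)^n$ with the following properties.

\smallskip\noindent
{\rm(a)} For every proper morphism $f:X\to Y$, the restriction of $f\times\id$ is a closed embedding $X'\hookrightarrow Y\times(\PP^1)^n$.

\smallskip\noindent
{\rm(b)} The projection $\pi:X'\to X$ has a section over each member of a finite partition of $X$ into locally closed subvarieties.}

\medskip
By (b), every class on $X$ comes from $X'$. By (a), it is then enough to check (5) for closed embeddings, where it is clear, and for $p:Y\times\PP^1\to Y$. In the last case $H^{-1}p_*\M$ and $H^1p_*\M$ differ by one Tate twist, so they cancel under $\Pol$, while $H^0p_*\M$ is polarized by the direct image of the given polarization.

What is new here is this proof of (5). Its ingredients have classical models. The construction of $X'$ is adapted from the usual proof of Chow's lemma \cite[5.6.1]{EGA}. Property (b) is used in the same way as Chow envelopes are in the Riemann--Roch theorem \cite[\S18.3]{Fu}, and reduction to relative dimension one is familiar from the proper base change theorem in \'etale cohomology. The definition of $\Pol$, the square root argument for Proposition~1, and the deduction of Corollary~1 and Theorems~1--2 are due to \cite{FPS}. We give short proofs of these steps as well, so that no result of that paper is assumed. As there, we take Saito's theory of mixed Hodge modules for granted. His direct image theorem belongs to the foundations of that theory, but the only case we invoke directly is the projection $Y\times\PP^1\to Y$.

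Section~1 lists the standard facts to be used, and Section~2 contains the proofs.

\head{Conventions.} (i) Varieties are reduced separated schemes of finite type over $\C$, possibly reducible, and $d_Z:=\dim Z$. Sheaves are taken in the classical topology and are algebraically constructible. The symbols $\pp\Hc^j$ and $\pp\tau$ refer to the middle perversity \cite{BBD}.

\smallskip
(ii) We fix $\sqrt{-1}$ and use it to trivialize the Tate twists of real sheaves. Signs are as in \cite{Sa1} and \cite{FPS}. In particular, if $S$ polarizes a Hodge structure with Weil operator $C$, then $S(a,Cb)$ is symmetric and positive definite.

\sect{1. Preliminaries}%
Everything in this section is known. We record it in the form in which it will be applied.

\head{1.1. Cobordism classes.} A {\it self-dual complex} on $X$ is an object $K\in D^b_c(X,\R)$ with a symmetric or skew-symmetric pairing $S:K\otimes K\to\DD\R_X$ into the dualizing complex. The pairing is required to be {\it perfect,} meaning that the associated morphism $K\to\DD K$ is an isomorphism. Two self-dual complexes $(K,S)$, $(K',S')$ of the same symmetry type are {\it directly cobordant} if there are a commutative square
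$$\begin{array}{ccc}G&\xrightarrow{\ a'\ }&K'\\[2pt] {\scriptstyle a}\big\downarrow\ \,&&\ \ \big\downarrow{\scriptstyle b'}\\[2pt] K&\xrightarrow{\ \,b\,\ }&G'\end{array}$$
inducing an isomorphism between the cones of its rows, and a perfect pairing of $G$ with $G'$ for which $b,b'$ are the transposes of $a,a'$. For each symmetry type, the isometry classes modulo the equivalence relation so generated form a group under orthogonal sum. The direct sum of these two groups is $\Om(X)$. By Verdier duality it is a covariant functor for proper morphisms, with $f_*[K,S]=[\RR f_*K,\RR f_*S]$.

We need two standard relations, see \cite{CS}, \cite{Yo}. The first is
\begin{equation}\tag{1.1.1}
[K,S]=[\pp\Hc^0K,\pp\Hc^0S].
\end{equation}
It is given by the square with $G=\pp\tau_{\le0}K$ and $G'=\pp\tau_{\ge0}K$, both of whose rows have cone $\pp\tau_{\ge1}K$. The second is
\begin{equation}\tag{1.1.2}
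[K,S]=0\quad\text{if $K$ is perverse and has a subobject $L=L^{\perp}$.}
\end{equation}
Here one takes $G=L$ and $G'=K/L$. Applying (1.1.2) to the diagonal of $K\oplus K$ gives $[K,-S]=-[K,S]$ for perverse $K$.

\head{1.2. Pure Hodge modules.} We use the following three facts. Pure Hodge modules are always assumed polarizable.

\smallskip\noindent
(H1) The pure $A$-Hodge modules of weight $w$ on $X$ form a semisimple abelian category. A polarization of such a module $\M$ gives a perfect $(-1)^w$-symmetric pairing $S$ on the underlying real perverse sheaf $K$. Polarized modules of weight $w$ are stable under orthogonal sums and under direct images by closed embeddings. The Tate twist $\M(-1)$ is polarized of weight $w+2$, with the same $(K,S)$. See \cite[\S\S5.1--5.2]{Sa1}.

\smallskip\noindent
(H2) There is a finite decomposition $K=\bigoplus_Z\IC_Z(L_Z)$ over distinct irreducible closed subvarieties $Z\subset X$. Here $L_Z$ is a local system underlying a variation of Hodge structure on a smooth dense Zariski-open subset of $Z$, and $(-1)^{d_Z(d_Z-1)/2}S$ induces a polarization of this variation. For any irreducible $Z$, the complex $\IC_Z\R$ underlies a pure Hodge module $\IC_{h,Z}$ of weight $d_Z$. It is polarized by $(-1)^{d_Z(d_Z-1)/2}$ times the canonical pairing, which is the extension of multiplication on the smooth part. See \cite[5.2.12, 5.4.1]{Sa1} and \cite[3.21]{Sa2}.

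\smallskip\noindent
(H3) Let $p:Y\times\PP^1\to Y$ be the projection, and let $\M$ be pure of weight $w$ on $Y\times\PP^1$, with polarization $S$. Then
$$H^jp_*\M=0\quad(|j|>1),\qquad H^1p_*\M\cong(H^{-1}p_*\M)(-1),$$
and $H^0p_*\M$ is pure of weight $w$, polarized by $\pp\Hc^0\RR p_*S$. The vanishing holds because the fibers have dimension one \cite[4.2.4]{BBD}. The rest is \cite[5.3.1]{Sa1} for $p$; note that all of $H^0p_*\M$ is primitive, since $H^2p_*\M=0$.

\head{1.3. Mixed Hodge modules.} The facts in this subsection are in \cite[\S4]{Sa2}. An object of the abelian category $\MHM(X,A)$ has a finite weight filtration, and $\Gr^W_w$ is an exact functor to pure modules of weight $w$. Over a point one gets the graded-polarizable mixed Hodge structures.

The categories $D^b\MHM(X,A)$ have functors $f_*$, $f_!$, $f^*$ which respect composition and lift the usual functors on constructible complexes. Their cohomology functors $H^j$ lift $\pp\Hc^j$, and $f_!=f_*$ for proper $f$. We pass to Grothendieck groups by $[\M^{\bullet}]=\sum_j(-1)^j[H^j\M^{\bullet}]$. If $j_I:B_I\hookrightarrow X$ are the members of a finite partition into locally closed subvarieties, the triangles attached to open subsets and their complements give
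\begin{equation}\tag{1.3.1}
\xi=\sum_Ij_{I!}\,j_I^*\,\xi\qquad\text{for all }\,\xi\in K_0\bigl(\MHM(X,A)\bigr).
\end{equation}

Let $A_{h,X}$ be the pull-back to $X$ of the trivial Hodge structure $A$. By (1.3.1), the homomorphism $\Hdg$ of Corollary~1 is well defined. There is a canonical morphism
\begin{equation}\tag{1.3.2}
A_{h,X}\to\bigoplus_i\IC_{h,X_i}[-d_{X_i}].
\end{equation}
It is an isomorphism on any open subvariety which is a $\Q$-homology manifold, because this is true for the underlying complexes \cite[1.4]{BM}.

\sect{2. Proofs of the propositions and theorems}%
We begin with the two propositions, then prove Theorem~3, and finally derive its consequences.

\head{2.1. Proof of Proposition 1.} Since $S$ is perfect, $S'=S\circ(u\otimes\id)$ for some $u\in\End(K)$. The two pairings have the same symmetry type, so also $S'=S\circ(\id\otimes u)$. Hence for every real polynomial $g$,
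\begin{equation}\tag{2.1.1}
S\circ\bigl(g(u)\otimes g(u)\bigr)=S\circ\bigl(g(u)^2\otimes\id\bigr).
\end{equation}

Choose one stalk $H_Z$ of each local system $L_Z$ in (H2). The algebra homomorphism $\End(K)\to\prod_Z\End(H_Z)$ is injective. Indeed, intersection complexes with different supports have no nonzero morphisms between them, and intermediate extension is fully faithful.

On $H_Z$, the forms $S(a,Cb)$ and $S(ua,Cb)=S'(a,Cb)$ are symmetric and definite of the same sign. So $u$ is diagonalizable on $H_Z$, with positive eigenvalues. Choose $g$ with $g(\lambda)=\sqrt{\lambda}$ for each of the finitely many eigenvalues $\lambda$ which occur. Then $g(u)^2=u$ on every $H_Z$, and hence in $\End(K)$. Now $u$ is invertible, since $S'$ is perfect. So $g(u)$ is invertible, and by (2.1.1) it is an isometry from $(K,S')$ to $(K,S)$.\qed

\head{2.2. Proof of Proposition 2.} Cover $X$ by affine open subsets $U_1,\dots,U_r$, and choose closed embeddings $t_i:U_i\hookrightarrow\A^{n_i}$ with $n_i\ge1$. Put
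$$P_i:=(\PP^1)^{n_i}\supset\A^{n_i},\qquad P:=P_1\times\dots\times P_r=(\PP^1)^n.$$
Let $X'$ be the set of $(x,z_1,\dots,z_r)\in X\times P$ such that, for each $i$,
\begin{equation}\tag{2.2.1}
\bigl(x\in U_i\ \text{ and }\ z_i=t_i(x)\bigr)\quad\text{or}\quad\bigl(x\notin U_i\ \text{ and }\ z_i\notin\A^{n_i}\bigr).
\end{equation}

The graph $\Gamma_i\subset U_i\times\A^{n_i}$ of $t_i$ is closed in $U_i\times P_i$. It is also closed in $X\times\A^{n_i}$, since it is the graph of $t_i^{-1}:t_i(U_i)\to X$, with $t_i(U_i)$ closed and $X$ separated. So $\Gamma_i$ is closed in the union $O_i$ of these two open subsets of $X\times P_i$. Condition (2.2.1) says that $(x,z_i)$ avoids the open set $O_i\setminus\Gamma_i$. Therefore $X'$ is closed, and we give it the reduced structure.

\smallskip
(a) Let $q:X'\to P$ be the projection, and let $V_i\subset P$ be the open set where $z_i\in\A^{n_i}$. By (2.2.1), $q^{-1}(V_i)$ is a closed subvariety of $\Gamma_i\times\prod_{k\ne i}P_k$. This product projects isomorphically onto the closed subvariety $t_i(U_i)\times\prod_{k\ne i}P_k$ of $V_i$. So $q$ is a closed embedding over each $V_i$. The $V_i$ cover $q(X')$ because the $U_i$ cover $X$. Hence $q$ is a locally closed embedding, and so is $(f\circ\pi,q):X'\to Y\times P$. The image of the latter is closed, since $f\times\id_P$ is proper.

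\smallskip
(b) For $I\subset\{1,\dots,r\}$, let $B_I$ be the locally closed set of points which lie in $U_i$ exactly for $i\in I$. These sets partition $X$. A section $s_I:B_I\to X'$ is given by $z_i=t_i(x)$ for $i\in I$ and $z_i=(\infty,\dots,\infty)$ for $i\notin I$.\qed

\head{2.3. Proof of Theorem 3.} For pure $\M$, define $\Pol[\M]$ by (4). This is independent of the polarization by Proposition~1. It is additive in short exact sequences of pure modules of weight $w$, since these split and polarizations can be summed (H1). For mixed $\M$ we must put $\Pol[\M]:=\sum_w\Pol[\Gr^W_w\M]$, and this is additive because $\Gr^W_w$ is exact. So $\Pol$ exists and is unique. From $\ep_{w+2}=-\ep_w$ we get
\begin{equation}\tag{2.3.1}
\Pol[\M(-1)]=-\Pol[\M].
\end{equation}

Call a proper morphism {\it good} if it satisfies (5). This can be tested on pure modules. Compositions of good morphisms are good, and closed embeddings are good by (H1). Each projection $p:Y\times\PP^1\to Y$ is good as well. Indeed, let $\M$ be pure of weight $w$. By (H3) and (2.3.1), the contributions of $H^{-1}p_*\M$ and $H^1p_*\M$ cancel, so that
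$$\Pol(p_*[\M])=\Pol[H^0p_*\M]=\ep_w[\pp\Hc^0\RR p_*K,\pp\Hc^0\RR p_*S]=p_*\Pol[\M],$$
where the last equality is (1.1.1).

Now let $f:X\to Y$ be proper, and take $\pi:X'\to X$ as in Proposition~2. By (a), the morphism $f\circ\pi$ factors as
$$X'\hookrightarrow Y\times(\PP^1)^n\to Y\times(\PP^1)^{n-1}\to\dots\to Y,$$
so it is good. The case $f=\id_X$ shows that $\pi$ is good too. Let $\xi\in K_0(\MHM(X,A))$. The sections in (b) satisfy $\pi\circ s_I=j_I$, so (1.3.1) gives $\xi=\pi_*\xi'$ with $\xi':=\sum_Is_{I!}\,j_I^*\,\xi$. Therefore
$$\Pol(f_*\xi)=\Pol\bigl((f\circ\pi)_*\xi'\bigr)=f_*\pi_*\Pol(\xi')=f_*\Pol(\xi).$$
This proves (5).\qed

\head{2.4. Proof of Corollary 1.} Let $Z$ be irreducible of dimension $d$. The shift by $-d$, the factor $\ep_d$ and the sign in (H2) multiply to $(-1)^{d+d^2}=1$. Hence
\begin{equation}\tag{2.4.1}
\Pol\bigl[\IC_{h,Z}[-d]\bigr]=[\IC_Z\R]_{\Omega}.
\end{equation}
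If $Z$ is smooth, then $A_{h,Z}=\IC_{h,Z}[-d]$. For a proper morphism $g:Z\to X$, we thus get from (5) and (2)
$$\Pol[g_!A_{h,Z}]=g_*[\IC_Z\R]_{\Omega}=sd_{\R}([g]).$$
Such classes $[g]$ generate $K_0(\Var/X)$, by compactification and resolution of singularities.\qed

\head{2.5. Proofs of Theorems 1 and 2.} Take $A=\Q$. We first compute $\Pol$ over a point. Let $(H,S)$ be a polarized Hodge structure of weight $w$. If $w$ is odd, then $H_{\R}$ is symplectic and has a Lagrangian subspace, so $\Pol[H]=0$ by (1.1.2). If $w=2k$, the Weil operator is an involution preserving $S$, and acts on $H^{p,w-p}$ by $(-1)^{p-k}$. The form $S$ is positive definite on its $(+1)$-eigenspace in $H_{\R}$, and negative definite on its $(-1)$-eigenspace. Diagonalizing $S$ and using $\ep_{2k}=(-1)^k$, we find $\Pol[H]=\sum_p(-1)^p\dim H^{p,w-p}\cdot[\R]_{\Omega}$. So for a mixed Hodge structure $H$,
\begin{equation}\tag{2.5.1}
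\Pol[H]=\sum_{k,p}(-1)^p\dim\Gr_F^p\Gr^W_{2k}H_{\C}\cdot[\R]_{\Omega}.
\end{equation}

Now let $X$ be as in Theorem~1, and consider
$$\xi:=\sum_i\bigl[\IC_{h,X_i}[-d_{X_i}]\bigr]-[\Q_{h,X}].$$
By (2.4.1) and Corollary~1,
$$\Pol(\xi)=\sum_i\,[\IC_{X_i}\R]_{\Omega}-sd_{\R}([X]).$$
On the other hand, $\xi$ restricts to zero on $X\setminus\Sigma$, where (1.3.2) is an isomorphism. Writing $i_x:\{x\}\hookrightarrow X$ for the inclusion, we get from (1.3.1)
$$\xi=\sum_{x\in\Sigma}i_{x*}\,i_x^*\,\xi,\qquad i_x^*\,\xi=\sum_j(-1)^j[H^j_x]-[\Q].$$
Hence $\Pol(\xi)=\sum_{x\in\Sigma}\sit_x[\R_x]_{\Omega}$ by (2.5.1) and (5). Comparing the two expressions gives (3), and Theorem~1 follows.

If $X$ is compact, we can apply $L_*$ to (3). By (1) and (2), $L_*([\R_x]_{\Omega})=T_{1*}([i_x])$ is the class $[x]\in H_0(X,\Q)$ of the point $x$. So
$$\sum_iL_*([\IC_{X_i}\R]_{\Omega})-T_{1*}(X)=\sum_{x\in\Sigma}\sit_x\,[x].$$
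When $X$ is connected, all its points have the same nonzero class. This proves Theorem~2.\qed

\head{Remark 2.5.} Apart from additivity and functoriality, the only properties of $\Om(X)$ used above are (1.1.1) and (1.1.2). The proofs therefore apply equally to the cobordism group defined by self-dual octahedra in \cite{Yo}, \cite{BSY}. For the original proof this was observed in \cite[Remark 3.13]{AMS}.

\end{document}
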